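\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\distr}{\mathcal{D}}
\newcommand{\aut}{\mathcal{B}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\goal}{\mathsf{goal}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\num}[1]{\langle #1\rangle}
\newcommand{\oi}{\bar{\imath}}
\newcommand{\oj}{\bar{\jmath}}

\title{The Complexity of Long-Horizon Planning in\\ Partially Observable Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

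\begin{abstract}
We study partially observable Markov decision processes (POMDPs) with finite-horizon and total-cost objectives.
The finite-horizon value problem asks whether some strategy collects a given expected reward in $T$ steps.
It has been known since 1987 to be PSPACE-complete when $T$ is written in unary, but its complexity for $T$ in binary has remained open.
We show that it is EXPSPACE-complete.
Hardness holds for one fixed POMDP with two states, so that the horizon is the only input.
Two states also suffice for PSPACE-hardness when $T$ is in unary.
For total-cost objectives with positive costs, we show that additive approximation of the optimal cost is 2EXPTIME-complete, and that near-optimal strategies need doubly exponential memory, which is also sufficient.
\end{abstract}

\section{Introduction}

\noindent{\bf Partially observable Markov decision processes (POMDPs).}
A \emph{POMDP} describes a controller that acts on a finite probabilistic system whose state is hidden.
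After each action the system moves to a random state and emits an observation, and the controller chooses its next action from what it has observed so far.
POMDPs are the basic model of sequential decisions with incomplete information in operations research~\cite{SS73} and in artificial intelligence~\cite{KLC98}.
Their two extreme cases are \emph{perfect-observation MDPs}, where the observation reveals the state, and \emph{blind POMDPs}, where it reveals nothing.

\smallskip\noindent{\bf Finite-horizon and total-cost objectives.}
With a \emph{finite-horizon} objective the controller maximizes the expected sum of rewards over $T$ steps, and the \emph{value problem} asks whether the optimum reaches a given threshold.
With a \emph{total-cost} objective no horizon is given.
Every step has a positive cost until a target is reached, and the controller minimizes the expected sum of the costs~\cite{BG09,CCGK16}.

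\smallskip\noindent{\bf Importance of long horizons.}
The classical complexity bounds assume that the horizon is at most polynomial in the size of the model.
Many models are of the opposite kind: a machine is either sound or faulty, and it has to be inspected and maintained for a very long time.
Dynamic programming then tracks the optimal value as a convex piecewise-linear function of a single probability~\cite{SS73}.
It is natural to ask whether such a simple structure lets us avoid unrolling all $T$ steps, as repeated squaring does for Markov chains.
For total-cost objectives long horizons cannot be avoided, since the optimal expected time to the target can be doubly exponential~\cite{CCGK16}.

\smallskip\noindent{\bf Previous results.}
Papadimitriou and Tsitsiklis~\cite{PT87} proved that the value problem is PSPACE-complete for unary horizons.
Their reduction uses an unbounded number of states.
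With a fixed bound on the number of states per observation, NP-hardness was shown in~\cite{BRS96}.
For binary horizons the question was left open in~\cite{PT87} even under perfect observation.
That case was settled in 2019 by Balaji et al.~\cite{BKNPS19}, who showed that recognizing an optimal first action is EXPTIME-complete.
For POMDPs, unrolling the horizon gives an EXPSPACE upper bound (see, e.g.,~\cite{ACLS25}), and the only lower bounds we know of are those inherited from~\cite{PT87,BKNPS19}.
EXPSPACE-hardness was known for POMDPs with exponentially many states described by circuits~\cite{MGLA00}.
Recent work on extensions of the model takes the horizon in unary~\cite{BCCHM26}.

For total-cost objectives with positive costs, Chatterjee, Chmel\'ik, Gupta and Kanodia~\cite{CCGK16} gave doubly exponential bounds on the optimal cost and a doubly exponential approximation algorithm.
The known lower bound on the complexity is the EXPTIME-hardness of deciding whether the optimal cost is finite~\cite{CDH10}.

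\smallskip\noindent{\bf Our contributions.}
We close both gaps.
\begin{enumerate}
\item \emph{(Finite-horizon objectives).}
The value problem with a binary horizon is EXPSPACE-complete.
In fact, there is one POMDP with two states for which the following question is EXPSPACE-complete: given $T$, can the controller be in state~$1$ at time $T$ with probability at least $1/2$?
For unary horizons the value problem for two-state POMDPs is PSPACE-complete.
In the formulation where observations partition the state space, these results hold with two states per observation.
\item \emph{(Total-cost objectives).}
Additive approximation of the optimal cost $\Opt$ is 2EXPTIME-complete, and EXPSPACE-complete for blind POMDPs.
Hardness holds for costs in $\set{1,2,3}$, and even if an error of $\Opt^{1-\gamma}$ is allowed, for any fixed $\gamma\in(0,1)$.
Doubly exponential memory is necessary and sufficient for strategies that are optimal up to an additive error.
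\end{enumerate}
Table~\ref{tab:fin} and Table~\ref{tab:cost} collect the results.

\smallskip\noindent{\em Technical contributions.}
With two states, the knowledge of the controller is one number, the odds of one state against the other.
We use it as an integer register.
The difficulty is that there are no further states to hold a program or to test the register, and every action is always available.
We design the actions so that one explicit convex function $\Phi$ bounds the value function, up to a factor that depends only on the remaining time.
The bound is attained exactly at the winning positions of a two-player game played with affine maps.
Large odds carry the main computation, small odds carry divisibility tests, and the horizon measures distances between digits.

For total costs, two independent hidden samples charge the controller whenever it miscopies an exponentially long word.
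The usual simulation of alternation by coin tosses fails here, because a single rejecting branch can have triply exponentially small probability.
We replace alternation by the interactive proofs of Goldwasser, Kalai and Rothblum~\cite{GKR15}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Horizon & Two-state POMDPs & All POMDPs\\
\hline\hline
Unary & {\bf PSPACE-complete} & PSPACE-complete\\
\hline
Binary & {\bf EXPSPACE-complete (one fixed POMDP)} & {\bf EXPSPACE-complete}\\
\hline
\end{tabular}
\caption{The finite-horizon value problem. Bold entries have new lower bounds.}\label{tab:fin}
\end{table}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Blind POMDPs & All POMDPs & Memory (all POMDPs)\\
\hline\hline
{\bf EXPSPACE-complete} & {\bf 2EXPTIME-complete} & {\bf Doubly exponential}\\
\hline
\end{tabular}
\caption{Additive approximation of the optimal total cost. Bold entries have new lower bounds.}\label{tab:cost}
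\end{table}

\section{Definitions}
In this section we define the model and the decision problems, and state the known results that we use.

\smallskip\noindent{\bf Notations.}
We write $\distr(X)$ for the set of probability distributions on a finite set $X$, and $|b|$ for the sum of the entries of a nonnegative vector $b$.
Numbers in the input are rational and written in binary, unless stated otherwise.
All reductions run in polynomial time.

\begin{definition}[POMDP]
A \emph{POMDP} $G=(S,A,O,\delta,b_0)$ has finite sets $S$ of states, $A$ of actions and $O$ of observations, a transition function $\delta:S\times A\to\distr(S\times O)$, and an initial distribution $b_0\in\distr(S)$.
It is \emph{blind} if $|O|=1$.
We write $M_{a,o}$ for the $S\times S$ matrix with entries $M_{a,o}(s,s')=\delta(s,a)(s',o)$.
\end{definition}

\begin{remark}\label{rem:models}
As in~\cite{RSV02}, the next state and the observation are drawn jointly.
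Two other conventions are common.
If observations must partition the states, we use $S\times O$ as the state space, which gives $|S|$ states per observation.
If the observation must depend only on the action and the new state~\cite{KLC98}, we store the previous state together with the current one, which gives $|S|^2$ states.
Neither translation changes the strategies or their payoffs.
Thus our two-state lower bounds hold with two states per observation in the first convention, and with four states in the second.
\end{remark}

\noindent{\bf Strategies.}
A \emph{strategy} is a function $\sigma:(A\cdot O)^*\to\distr(A)$.
Together with $b_0$ and $\delta$, it defines a random sequence $s_0,a_0,s_1,a_1,\ldots$ of states and actions.
A strategy has \emph{memory} $Q$ if it is given by an initial element of $Q$, an action function $Q\to\distr(A)$, and an update function $Q\times A\times O\to\distr(Q)$.

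\smallskip\noindent{\bf Finite-horizon objectives.}
For rewards $r:S\times A\to\mathbb{Q}$, let $\Val_T(b)$ be the supremum over all strategies of $\Exp[\sum_{t<T}r(s_t,a_t)]$, starting from the distribution $b$.
The \emph{value problem} asks, given $G$, $r$, $T$ and $\theta$, whether $\Val_T(b_0)\geq\theta$.
We extend value functions to nonnegative row vectors by homogeneity.
The supremum is attained, and the standard recursion~\cite{SS73} reads
\begin{equation}\label{eq:bellman}
\Val_0(b)=0,\qquad \Val_{t+1}(b)=\max_{a\in A}\Big(b\cdot r(\cdot,a)+\sum_{o\in O}\Val_t(bM_{a,o})\Big).
\end{equation}

\noindent{\bf Total-cost objectives.}
Here $G$ has an absorbing state $\goal$, and $\cost(s,a)$ is $0$ for $s=\goal$ and a positive integer otherwise.
Let $\Cost(\sigma)=\Exp[\sum_{t\geq0}\cost(s_t,a_t)]$ and $\Opt=\inf_\sigma\Cost(\sigma)$.
A strategy is \emph{$\varepsilon$-optimal} if its cost is at most $\Opt+\varepsilon$.
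The decision form of additive approximation is the \emph{gap problem}: given $G$, the costs, $\theta$ and $\varepsilon\in(0,1]$, distinguish $\Opt\leq\theta$ from $\Opt>\theta+\varepsilon$.
Since $\Opt$ can be doubly exponential, the threshold is given in floating-point form, as $\theta=q\cdot2^e$ with natural numbers $q$ and $e$ in binary.

\begin{theorem}[Known results]\label{thm:known}
We use the following facts.
\begin{enumerate}
\item Alternating polynomial time equals PSPACE, and alternating exponential time equals EXPSPACE~\cite{CKS81}.
\item Every language in P has a public-coin interactive proof, with perfect completeness and soundness error $1/2$, whose verifier uses logarithmic space and polynomial time~\cite{GKR15}.
\item Whether some strategy in a POMDP reaches a given state with probability~$1$ can be decided in exponential time~\cite{BGB12,CDH10}.
\end{enumerate}
\end{theorem}

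\section{Computational Complexity for Finite-horizon Objectives}\label{sec:fin}
In this section we prove the lower bounds for two-state POMDPs.

\smallskip\noindent{\bf Overview of the proof.}
We pass through three kinds of games between two players, Eve and Adam.
\begin{itemize}
\item In a \emph{row game} they write the computation of an alternating machine.
\item In a \emph{Collatz game} the whole computation is stored in one integer, and moves are guarded by congruences.
\item In an \emph{affine game} there are no guards. We show that two-state POMDPs simulate such games.
\end{itemize}

\subsection{Row games}\label{sec:row}
Row games are a variant of the tiling games of~\cite{Chl86}.
A \emph{row} is a nonempty word of \emph{pairs}, i.e., of letters from $\set{0,1}^2$.
We view it as an upper track $u$ and a lower track $v$.

\begin{definition}[Row game]
Let $\aut$ be a deterministic finite automaton whose alphabet consists of the pairs and two \emph{separators} $\#_0,\#_1$.
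In round $j=1,2,\ldots$ of a \emph{row game of width $w$}, Adam writes a separator $\#_{c_j}$, and then Eve writes a row $(u_j,v_j)$ of length $w$.
\emph{Junction} $j$ is \emph{good} if $v_j=u_{j+1}$, and \emph{bad} otherwise.
The \emph{square game} $(\aut,w)$ lasts $w$ rounds.
Eve wins it if $\aut$ accepts the written word and all $w-1$ junctions are good.
\end{definition}

\noindent{\bf Coding of machines.}
Consider a one-tape machine in which every non-halting state has two instructions and belongs to Eve or to Adam.
A halting configuration is its own successor.
A track codes a configuration together with a \emph{counter}.
Each tape cell is coded by a fixed number of bits, which give its symbol, the state if the head is on it, and one bit of the counter (least significant bit first).
Leftover bits at the end of the track are $0$.

A row $(u,v)$ after $\#_c$ is a \emph{step} if both tracks are codes, the counter of $v$ is one less than that of $u$, and the configuration of $v$ is a successor of that of $u$, obtained by instruction $c$ if the state belongs to Adam.
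A finite automaton that does not depend on the width can check that a row is a step.

\begin{lemma}\label{lem:row}
There is a fixed automaton $\aut$ such that deciding whether Eve wins $(\aut,w)$, for $w$ in binary, is EXPSPACE-hard.
If $\aut$ is part of the input and $w$ is in unary, the problem is PSPACE-hard.
\end{lemma}
\begin{proof}
Let $L\subseteq\set{0,1}^*$ be EXPSPACE-complete.
By Theorem~\ref{thm:known} it is decided in alternating exponential time.
For a polynomial $q$, let $w(x)$ be the number with binary expansion $1x10^{q(|x|)}$.
Let $\mathcal{M}$ be an alternating machine that takes the reverse of such an expansion, recovers $x$, and decides whether $x\in L$.
Its existential states belong to Eve and its universal states to Adam.
For $q$ large enough, $\mathcal{M}$ halts within $w(x)$ steps and its configurations fit into tracks of length $w(x)$.

The automaton $\aut$ checks that (i)~every row is a step; (ii)~$u_1$ codes an initial configuration whose input is the reversed expansion of its own counter; and (iii)~the last lower track codes an accepting configuration with counter $0$.
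Condition~(ii) is regular, as it compares bits within the same cell.
In any play of $(\aut,w)$ that Eve wins, the counter drops to $0$ in $w$ steps, so it starts at $w$, and the rows form a run of $\mathcal{M}$ on the reversed expansion of $w$.
Hence Eve wins $(\aut,w(x))$ iff $x\in L$.

For the second claim take an alternating polynomial-time machine and a polynomially large $w$, and replace~(ii) by the condition that $u_1$ codes the initial configuration on $x$.
\end{proof}

\subsection{Row games to Collatz games}
The next games are a two-player version of Conway's generalized Collatz maps~\cite{Con72}.
A map $f(y)=\alpha y+\beta$ is \emph{admissible} if its \emph{slope} $\alpha>0$ and its \emph{offset} $\beta\geq2$ are rational.

\begin{definition}[Collatz game]
A \emph{Collatz game} has a modulus $m$, a final integer $z\geq2$, and finitely many \emph{rules}.
A rule consists of a residue modulo $m$ and a nonempty list of admissible maps, each of which sends the integers with that residue to integers.
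From a positive integer $n$, Eve picks a rule with the residue of $n$, Adam picks one of its maps $f$, and the game moves to $f(n)$.
We write $\Win_t$ for the set of positive integers from which Eve can force the game to be at $z$ after exactly $t$ moves.
\end{definition}

Intuitively, the players first write a word into the digits of an integer.
Adam then chooses a test, which removes the digits one by one.
By spending more or fewer moves on some digits, a test compares two lengths: it ends on time iff they are equal.

\begin{lemma}\label{lem:collatz}
From $\aut$ we can construct in polynomial time a Collatz game such that, for all $w\geq1$, Eve wins $(\aut,w)$ iff $4\in\Win_{3w(w+1)+2}$.
Moreover, for some integer $K=O(|\aut|)$, we have $m=K^2$ and $z\leq2K$, and all slopes are at least $1/K$.
\end{lemma}
\begin{proof}
By a product with an automaton of constant size, we may assume that $\aut$ accepts only nonempty sequences of rows, each preceded by one separator, and that its state records whether at least two separators have been read.

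\smallskip\noindent{\em Digits.}
We work in base $K$.
We use the \emph{bottom digit} $4$, a \emph{letter digit} for each combination of a letter and a state of $\aut$, and a digit $\fin$.
The tests below have a constant number of control states, and each control state $p$ has three digits $p_0,p_1,p_2$ with $p_i=p_0-2i$.
All these digits are distinct integers in $[4,K-2]$.
Let $m=K^2$ and $z=K+\fin$.

\smallskip\noindent{\em Writing phase.}
A word of length $L$ is stored as the integer $n$ with digits $4\,d_1\cdots d_L$, where $d_i$ gives the $i$-th letter and the state of $\aut$ after it.
Thus $n\bmod K$ determines the current state of $\aut$, with $4$ standing for the initial state.
The map $n\mapsto Kn+d$ appends the digit $d$.
Eve has rules to append a pair of her choice, and a rule that lets Adam append a separator of his choice.
If the current state is accepting, she also has a rule that ends the phase.
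In that rule Adam chooses one of three tests, by the map $n\mapsto K(n+1)+p_0$, where $p$ is the initial control state of the test.

\smallskip\noindent{\em Reading phase.}
The current integer is now $\nu=K(n+1)+p_i$, where $n$ holds the unread digits, $p$ is the control state, and $i$ is the number of moves still to wait.
If $i>0$, the only move is $\nu\mapsto\nu+2$.
If $i=0$, write $n=Kn'+d$, where $d$ is the last digit.
Then $\nu\bmod K^2=K(d+1)+p_0$ determines $d$ and $p$, and for each of our digits $e$ we have
\[
K(n'+1)+e=\frac{\nu}{K}+\Big(K+e-d-1-\frac{p_0}{K}\Big).
\]
The offset exceeds $e$, so the right-hand side is an admissible map of $\nu$.
If $d$ is a letter digit, the choice $e=p'_{\tau-1}$ reads $d$ and enters control state $p'$ in a total of $\tau\in\set{1,2,3}$ moves.
We call $\tau$ the \emph{duration} of the letter.
If $d=4$, then $n'=0$, and we choose $e=\fin$, which leads to $z$.
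No rule applies to $z$.

Each test reads the word from right to left.
Letters have duration $2$ unless stated otherwise.
Let $\Delta$ be the sum of all durations minus $2L$.
\begin{itemize}
\item \emph{(Length test).} There are no exceptions, so $\Delta=0$.
\item \emph{(Shape test).} Separators have duration $1$.
Adam selects one row on reaching its last pair, and he must select the first row if he has selected no other.
The pairs of that row have duration $3$.
Thus $\Delta$ is the length of the selected row minus the number of rows.
\item \emph{(Junction test).} Adam may mark one pair outside the first row, say in column $i$.
The pairs to its left in that row have duration $3$.
In the preceding row Eve must then mark one pair, say in column $i'$, whose lower bit equals the upper bit of Adam's pair.
If she does not, no rule applies at the separator of that row.
The pairs to the left of her mark in that row have duration $1$.
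Thus $\Delta=i-i'$, or $\Delta=0$ if Adam marks nothing.
\end{itemize}
The digit of a pair tells whether it lies in the first row, so a constant number of control states suffices.
At each digit at most one player has a choice.
Choices of Eve become different rules, and choices of Adam become different maps of one rule.

\smallskip\noindent{\em Correctness.}
A play that reaches $z$ does so after exactly $L+1+(2L+\Delta)+1=3L+2+\Delta$ moves.
If Eve wins $(\aut,w)$, she follows her strategy for $w$ rounds, ends the writing phase, and answers a mark in the same column.
Then $L=w(w+1)$ and $\Delta=0$ in every test.

Conversely, fix a strategy of Eve that witnesses $4\in\Win_{3w(w+1)+2}$.
Every play under it completes the writing phase with a word accepted by $\aut$, and Adam can then choose any test.
The length test gives $L=w(w+1)$, so every test must end with $\Delta=0$.
If the word has $h$ rows, the shape test shows that each has length $h$.
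Hence $h(h+1)=w(w+1)$, and $h=w$.
The junction test shows that $u_{j+1}$ and $v_j$ agree in every column.
So her strategy in the writing phase wins $(\aut,w)$.
\end{proof}

\subsection{Collatz games to affine games}
A POMDP cannot restrict an action to beliefs that satisfy a congruence.
We therefore remove the guards, at the price of a second copy of the register.

\begin{definition}[Affine game]
A \emph{position} is a pair $(i,y)$ of a \emph{side} $i\in\set{1,2}$ and a real number $y\geq2$.
An \emph{affine game} has a finite set $Z_0$ of rational positions and finitely many \emph{moves} for each side.
A move is a nonempty list of \emph{branches} $(j,f)$, where $j$ is a side and $f$ is admissible.
Let $Z_{t+1}$ be the set of positions $(i,y)$ for which some move of side $i$ has $(j,f(y))\in Z_t$ for all its branches $(j,f)$.
The game is \emph{anchored} if $(2,3)$ and $(2,5)$ belong to $Z_t$ for all $t\geq0$.
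\end{definition}

In the next lemma side~2 can only divide.
A non-integer never becomes an integer there, so Adam can use side~2 to expose a rule played with the wrong residue.

\begin{lemma}\label{lem:affine}
From the Collatz game of Lemma~\ref{lem:collatz} we can construct in polynomial time an anchored affine game such that, for all $t\geq0$ and $y\geq2$, we have $(1,y)\in Z_t$ iff $y\in\Win_t$.
\end{lemma}
\begin{proof}
Let $B=2K^2$ and $R=2B$.
For each residue $x$ modulo $R$, let $k_x\in[2R,3R)$ be the integer congruent to $-x$, and let $g_x(y)=(y+k_x)/R$.
This map is admissible, and $g_x(y)$ is an integer iff $y$ is an integer with residue $x$.
In that case $g_x(y)$ equals $g(y):=\lceil y/R\rceil+2$.

Let $Z_0=\set{(1,z),(2,3),(2,5)}$.
For each $x$, side~2 has a move with the single branch $(2,g_x)$.
For each rule, and each $x$ that agrees with the residue of the rule modulo $m$, side~1 has a move with the branch $(2,g_x)$ and the branches $(1,f)$ for all maps $f$ of the rule.

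By induction, $(2,y)\in Z_t$ implies that $y$ is an integer.
Since $g(3)=g(5)=3$, the game is anchored.
We also have, for positive integers $n$,
\begin{equation}\label{eq:small}
n\leq B^{t+1}\quad\Longrightarrow\quad(2,g(n))\in Z_t.
\end{equation}
Indeed, for $t=0$ we have $g(n)=3$.
For $t\geq1$ we have $g(n)\leq B^t/2+3\leq B^t$, so $(2,g(g(n)))\in Z_{t-1}$ by induction.

We prove the equivalence by induction on $t$, the case $t=0$ being clear.
Let $(1,y)\in Z_{t+1}$.
The branch $(2,g_x)$ of a witnessing move shows that $y$ is an integer to which the corresponding rule applies.
The other branches give $y\in\Win_{t+1}$.
Conversely, let $y\in\Win_{t+1}$.
All slopes are at least $1/K$, so $y\leq zK^{t+1}\leq B^{t+1}$.
Take the move for a winning rule and for $x=y\bmod R$.
Its branches lead into $Z_t$ by~\eqref{eq:small} and the induction hypothesis.
\end{proof}

\subsection{Affine games to two-state POMDPs}
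We fix an anchored affine game and construct a POMDP with $S=\set{1,2}$.
We write $\oi=3-i$.
A vector $b=(b_1,b_2)$ is \emph{positive} if both entries are positive.
A positive vector \emph{has position} $(i,y)$ if $b_i/b_{\oi}=y\geq2$.

\smallskip\noindent{\bf The bounding function.}
For positive $b$ let
\[
\Phi_i(b)=\frac{b_i^2}{b_{\oi}}-\frac{16}{5}|b|,\qquad\Phi(b)=\max\set{\Phi_1(b),\Phi_2(b)}.
\]
If $b_i>b_{\oi}$, then $\Phi(b)=\Phi_i(b)>\Phi_{\oi}(b)$.
Thus $\Phi(b)=|b|\cdot\varphi(y)$, where $y\geq1$ is the ratio of the larger entry to the smaller one, and $\varphi(y)=\frac{y^2}{y+1}-\frac{16}{5}$.
The function $\varphi$ is increasing, and
\[
\varphi(1)=-\tfrac{27}{10},\quad\varphi(\tfrac32)=-\tfrac{23}{10},\quad\varphi(3)=-\tfrac{19}{20},\quad\varphi(4)=0,\quad\varphi(5)=\tfrac{29}{30}.
\]

\noindent{\bf Move actions.}
Let $\lambda>0$ be a small rational, fixed below.
Each move becomes an action $a$.
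Suppose that the move has side $i$ and $q$ branches.
For each branch $(j,f)$ with $f(y)=\alpha y+\beta$, the action has an observation $o$.
With $d=\lambda/(q\alpha^2)$, we define the nonnegative matrix $M_{a,o}$ by
\[
(bM_{a,o})_j=d\,(\alpha b_i+\beta b_{\oi}),\qquad(bM_{a,o})_{\oj}=d\,b_{\oi}.
\]
For \emph{every} positive $b$, the vector $bM_{a,o}$ has position $(j,f(b_i/b_{\oi}))$, because $\beta\geq2$.
Hence
\[
\Phi(bM_{a,o})=\frac{\lambda}{q}\cdot\frac{b_i^2}{b_{\oi}}+d\,(2\alpha\beta b_i+\beta^2b_{\oi})-\frac{16}{5}|bM_{a,o}|.
\]
Summing over the $q$ branches, we obtain
\begin{equation}\label{eq:branches}
\sum_o\Phi(bM_{a,o})=\lambda\Phi_i(b)+e_1b_1+e_2b_2,\qquad\sum_o|bM_{a,o}|=\mu_1b_1+\mu_2b_2,
\end{equation}
where the numbers $e_s$ and $\mu_s$ do not depend on $b$ and are proportional to $\lambda$.
We fix $\lambda\leq1/2$ such that $|e_s|\leq1/2$ and $\mu_s\leq1/10$ for all moves and both states $s$.

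The remaining probability is used to cancel the linear term in~\eqref{eq:branches}.
Define $p_s^-$ and $p_s^+$ by
\[
p_s^-+p_s^+=1-\mu_s,\qquad\varphi(3)\,p_s^-+\varphi(5)\,p_s^+=-e_s.
\]
Both are positive, since $(1-\mu_s)\varphi(3)<-\frac12$ and $(1-\mu_s)\varphi(5)>\frac12$.
The action has two more observations, $-$ and $+$.
Row $s$ of $M_{a,-}$ is $p_s^-\cdot(\frac14,\frac34)$, and row $s$ of $M_{a,+}$ is $p_s^+\cdot(\frac16,\frac56)$.
Thus $bM_{a,-}$ has position $(2,3)$ and $bM_{a,+}$ has position $(2,5)$.
The matrices of $a$ now sum to a stochastic matrix, as required.

\smallskip\noindent{\bf Final actions.}
For a position $\pi=(i,y)\in Z_0$, consider the linear function $\ell_\pi(b)=2yb_i-y^2b_{\oi}-\frac{16}{5}|b|$.
We have $\Phi_i(b)-\ell_\pi(b)=(b_i-yb_{\oi})^2/b_{\oi}$.
Therefore, for positive $b$,
\begin{equation}\label{eq:tangent}
\ell_\pi(b)\leq\Phi(b),\quad\text{with equality iff $b$ has position $\pi$.}
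\end{equation}
Fix a rational $\eta>0$ such that the coefficients of all the functions $\eta\ell_\pi$ lie in $[-\frac1{10},\frac1{10}]$.
For each $\pi\in Z_0$ there is a \emph{final action} with one observation.
Its matrix sends $b$ to
\[
\big(\tfrac12|b|+\eta\ell_\pi(b),\ \tfrac12|b|-\eta\ell_\pi(b)\big).
\]

This completes the construction, which takes polynomial time.
Below, sums range over the observations that the action uses, so all vectors $bM_{a,o}$ are positive.
The first lemma shows that each action multiplies $\Phi$ by at most $\lambda$, and that only the moves of the correct side lose nothing more.

\begin{lemma}\label{lem:step}
For every action $a$ and positive $b$ we have $\sum_o\Phi(bM_{a,o})\leq\lambda\Phi(b)$.
If $b$ has a position on side $i$, then equality holds iff $a$ is a move of side $i$.
\end{lemma}
\begin{proof}
For a move of side $i'$, the observations $-$ and $+$ contribute $-e_1b_1-e_2b_2$.
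By~\eqref{eq:branches} the sum equals $\lambda\Phi_{i'}(b)$.
This is at most $\lambda\Phi(b)$, and for $b$ on side $i$ equality holds iff $i'=i$.
After a final action the ratio of the entries is at most $3/2$.
The sum is then at most $-\frac{23}{10}|b|$, whereas $\lambda\Phi(b)\geq\lambda\varphi(1)|b|\geq-\frac{27}{20}|b|$.
\end{proof}

Let $V_t(b)$ be the maximal probability of being in state~$1$ after exactly $t$ steps.
As in~\eqref{eq:bellman}, we have $V_0(b)=b_1$ and $V_{t+1}(b)=\max_a\sum_oV_t(bM_{a,o})$.
We can now prove the main lemma.

\begin{lemma}\label{lem:main}
For all $t\geq0$ and positive $b$ we have
\[
V_{t+1}(b)\leq\tfrac12|b|+\eta\lambda^t\Phi(b).
\]
If $b$ has a position, then equality holds iff this position belongs to $Z_t$.
\end{lemma}
\begin{proof}
Let $W_t(b)=(V_{t+1}(b)-\frac12|b|)/\eta$.
We compare $W_t$ with $\lambda^t\Phi$ by induction on $t$.

\smallskip\noindent{\em Base case.}
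From state $s$, a move action leads to state~$1$ with probability at most $\mu_s+\frac14<\frac25$, while a final action does so with probability at least $\frac25$.
Hence the best single action is a final one, and $W_0=\max_{\pi\in Z_0}\ell_\pi$.
The claim follows from~\eqref{eq:tangent}.

\smallskip\noindent{\em Induction step.}
Since $\sum_o|bM_{a,o}|=|b|$, we have $W_{t+1}(b)=\max_a\sum_oW_t(bM_{a,o})$.
For each action $a$, the induction hypothesis and Lemma~\ref{lem:step} give
\[
\sum_oW_t(bM_{a,o})\ \leq\ \lambda^t\sum_o\Phi(bM_{a,o})\ \leq\ \lambda^{t+1}\Phi(b).
\]
This proves the bound.
Now let $b$ have position $(i,y)$.
The second inequality is tight iff $a$ is a move of side $i$.
For such a move the vectors $bM_{a,o}$ have the positions $(2,3)$, $(2,5)$, and $(j,f(y))$ for the branches $(j,f)$.
The first inequality is tight iff all these positions lie in $Z_t$.
The first two always do, as the game is anchored.
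So some action makes both inequalities tight iff $(i,y)\in Z_{t+1}$.
\end{proof}

\begin{theorem}\label{thm:fin}
For finite-horizon objectives the following statements hold.
\begin{enumerate}
\item The value problem with a binary horizon is EXPSPACE-complete.
It is EXPSPACE-hard for one fixed two-state POMDP with fixed rewards and a fixed threshold.
\item The value problem for two-state POMDPs with a unary horizon is PSPACE-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
For the upper bounds, evaluate~\eqref{eq:bellman} depth first.
The depth is $T$, and all numbers have length polynomial in $T$ and the size of the input.

For the lower bounds, start from $\aut$ and apply Lemma~\ref{lem:collatz}, Lemma~\ref{lem:affine} and the construction above.
The resulting POMDP depends on $\aut$ but not on $w$.
Let $b_0=(\frac45,\frac15)$, which has position $(1,4)$ and satisfies $\Phi(b_0)=0$.
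For $T=3w(w+1)+3$, Lemma~\ref{lem:main} gives
\[
V_T(b_0)\geq\tfrac12\iff(1,4)\in Z_{T-1}\iff4\in\Win_{T-1}\iff\text{Eve wins }(\aut,w).
\]
It remains to express $V_T$ by rewards.
Let $\psi(1)=\frac12$ and $\psi(2)=-\frac12$, and let $r(s,a)$ be the expected value of $\psi$ at the next state minus $\psi(s)$.
The expected rewards telescope, so $\Val_T(b_0)=(V_T(b_0)-\frac12)-\frac3{10}$.
With $\theta=-\frac3{10}$, both lower bounds follow from Lemma~\ref{lem:row}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:fin} also holds with any fixed rational discount factor $\kappa\in(0,1)$: if the first term of $r$ is multiplied by $\kappa$, the discounted value is $\kappa^T(V_T(b_0)-\frac12)-\frac3{10}$.
Recognizing an optimal first action, the formulation of~\cite{BKNPS19}, is EXPSPACE-complete too.
For this, add an initial state in which one action leads to $b_0$ with reward $0$, while all others earn $\theta$ and lead to a new absorbing state without rewards.
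\end{remark}

\section{Strategy and Computational Complexity for Total-cost Objectives}
In this section we first bound the memory of near-optimal strategies.
We then give one construction that yields the matching lower bounds for both memory and computation.

\subsection{Upper bound on memory}
The doubly exponential bounds on the cost and on the relevant horizon are due to~\cite{CCGK16}.
We include a short proof that also gives the memory bound and the bound for blind POMDPs.

For $Y\subseteq S$, let $Y_{a,o}$ be the set of states $s'$ with $M_{a,o}(s,s')>0$ for some $s\in Y$.
Call $Y$ \emph{winning} if one strategy reaches $\goal$ with probability~$1$ from every state of $Y$.
An action $a$ is \emph{allowed} at a winning set $Y$ if all sets $Y_{a,o}$ are winning.
Along a history we update the current set from $Y$ to $Y_{a,o}$.
A strategy that reaches $\goal$ with probability~$1$ plays only allowed actions on histories of positive probability.
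The winning sets can be computed in exponential time by Theorem~\ref{thm:known}.
If the support $Y_0$ of $b_0$ is not winning, then $\Opt=\infty$.

The proof merges histories in two ways.
First we keep only the current set and play uniformly over the allowed actions, as in the belief-based strategies of~\cite{CDH10} and the projected strategies of~\cite{CCT16}.
Then we also keep a rounded vector of future costs.

\begin{lemma}\label{lem:upper}
If $Y_0$ is winning, then an $\varepsilon$-optimal strategy with doubly exponential memory, and a number in $[\Opt,\Opt+\varepsilon]$, can be computed in doubly exponential time.
The gap problem is in 2EXPTIME, and in EXPSPACE for blind POMDPs.
\end{lemma}
\begin{proof}
Let $C$ be the largest cost, $p$ the least positive probability in $\delta$, and $m=|S|\cdot2^{|S|}$.
Let $\sigma^*$ remember the current set and play uniformly over the allowed actions.
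It induces a Markov chain on at most $m$ pairs $(s,Y)$ with $s\in Y$ and $Y$ winning.
From each pair there is a path to $\goal$, because a strategy witnessing that $Y$ is winning uses only allowed actions.
So $\goal$ is reached within $m$ steps with probability at least $(p/|A|)^m$.
Hence the cost of $\sigma^*$ from any pair is at most $U=\lceil Cm(|A|/p)^m\rceil$, and in particular $\Opt\leq U$.

Let $H=\lceil4U(U+1)/\varepsilon\rceil$ and $\zeta=1/\lceil2H|O|/\varepsilon\rceil$.
Write $\lceil\cdot\rceil_\zeta$ for rounding up to a multiple of $\zeta$.
For winning $Y$ and $t\leq H$ we define a set $\Gamma_t(Y)$ of vectors that vanish outside $Y$.
The only vector of $\Gamma_0(Y)$ is $U$ on $Y\setminus\set{\goal}$ and $0$ elsewhere.
The set $\Gamma_{t+1}(Y)$ consists of the vectors
\[
\xi(s)=\cost(s,a)+\sum_o\big\lceil(M_{a,o}\,\xi_o)(s)\big\rceil_\zeta\qquad(s\in Y),
\]
where $a$ is allowed at $Y$ and $\xi_o\in\Gamma_t(Y_{a,o})$.
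All entries are multiples of $\zeta$ and at most $U+H(C+1)$.
So there are doubly exponentially many vectors.
Adding one observation at a time, we compute all these sets in doubly exponential time, with one witness $(a,(\xi_o)_o)$ for each vector.
Let $v=\min\set{b_0\cdot\xi\mid\xi\in\Gamma_H(Y_0)}$.

Consider the strategy with memory states $(t,Y,\xi)$ that follows the witnesses while $t>0$ and then plays $\sigma^*$.
By induction on $t$, its cost from $s\in Y$ is at most $\xi(s)$.
Thus a strategy with doubly exponential memory has cost at most $v$.

Conversely, take $\sigma$ with $\Cost(\sigma)\leq\Opt+\varepsilon/4\leq U+1$.
Costs outside $\goal$ are at least $1$, so $\Prb(s_H\neq\goal)\leq(U+1)/H$.
Stop the play after $H$ steps and charge $U$ if $s_H\neq\goal$.
The resulting expected cost is at most $\Opt+\varepsilon/2$.
By backward induction, some deterministic strategy with allowed actions does at least as well in the stopped problem.
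Rounding its cost vectors as above gives an element of $\Gamma_H(Y_0)$ and adds at most $H|O|\zeta\leq\varepsilon/2$.
Hence $\Opt\leq v\leq\Opt+\varepsilon$, and the test $v\leq\theta+\varepsilon$ solves the gap problem.

In a blind POMDP each witness contains a single vector.
We can guess the triples $(t,Y,\xi)$ for $t=0,\ldots,H$ one after another, in exponential space.
The last claim follows from Savitch's theorem.
\end{proof}

\subsection{Row games to total-cost POMDPs}
We now let a row game run forever, with the bits $c_j$ of Adam chosen by independent fair coins.
A possibly randomized strategy of Eve is \emph{legal} if, with probability~$1$, the automaton $\aut$ accepts the word written so far after every round.

Given $\aut$, $k\geq3$ and a constant $h\geq4$, let
\[
w=2^k,\qquad\ell=1+w(k+1),\qquad\rho=2^{-hw},\qquad\theta=2\ell/\rho.
\]
Note that $\theta$ has a floating-point representation of length $O(k)$.
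We construct a POMDP $G(\aut,k,h)$ in which a bad junction has a price.
For a track $u$ let $\num{u}=\sum_{i=1}^wu[i]\,2^{-i}$.
The price is a squared difference of such numbers, a classical equality test for probabilistic automata~\cite{Ber75}.

\smallskip\noindent{\bf Construction of the POMDP.}
The actions are the four pairs, and the observations are $0$, $1$ and $\bot$.
A play is divided into \emph{blocks}, one for each round.
The first step of block $j$ ignores the action, tosses $c_j$, and emits it.
All other steps emit $\bot$.
The rest of the block consists of \emph{cells} of $k+1$ steps.
The upper bits of the first $k$ actions of a cell form an \emph{address}, least significant bit first, and the last action is the next pair of the row.
The block ends with the first cell whose address is $1^k$.
Besides $\goal$ and an absorbing \emph{trap}, the states have the following components.
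\begin{itemize}
\item \emph{(Format).}
The state records the position in the cell, whether the address bits read in this cell are all $1$, and the state of $\aut$.
If $\aut$ does not accept at the end of a block, the play enters the trap.
\item \emph{(Monitor).}
An index $i\in\set{1,\ldots,k}$ is drawn uniformly at the start.
The state holds a prediction for bit $i$ of the next address.
The prediction is $0$ at the start of a block, and it is flipped for the next cell whenever bits $1,\ldots,i-1$ of the current address are all $1$.
If bit $i$ differs from the prediction, the play enters the trap.
\item \emph{(Clock).}
A flag is set at the start of each block, and it survives each cell with probability $2^{-h}$.
If it survives the block and the trap is not entered, the play moves to $\goal$.
A similar rare event is used in~\cite{CCGK16}.
\item \emph{(Probes).}
Two independent probes start with block $j$.
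Each chooses a sign uniformly, and reads $v_j$ if the sign is $+$ and $u_{j+1}$ if it is $-$.
At each bit it stops with probability $1/2$.
Its result is the sign times the bit at which it stops, or $0$ if it does not stop.
Call the two results $X_j$ and $X'_j$.
\end{itemize}
Every step outside $\goal$ costs $2$, except that the first step of block $j+2$ costs $2+X_jX'_j$.
Only a constant number of probes are stored at any time.
So the POMDP has size polynomial in $|\aut|$ and $k$, and its nonzero costs lie in $\set{1,2,3}$.

\begin{lemma}\label{lem:cost}
The strategies of finite cost in $G(\aut,k,h)$ are those that almost surely write the addresses $0,\ldots,w-1$ in every block and play a legal strategy of Eve for width $w$.
For such a strategy $\sigma$,
\[
\Cost(\sigma)=\theta+\frac14\sum_{j\geq1}(1-\rho)^{j+1}\,\Exp\big[(\num{v_j}-\num{u_{j+1}})^2\big],
\]
where the expectation refers to the infinite row game.
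\end{lemma}
\begin{proof}
Consider the \emph{unstopped} process, in which the transitions to the trap and to $\goal$ are suppressed.
Its observations depend only on the actions and the coins $c_j$.
Hence the actions and these coins are jointly independent of the random choices of the monitor, the clock and the probes.

Suppose that a wrong address bit, or a rejection by $\aut$, occurs with positive probability, and consider the first such error.
With positive conditional probability the clock has not fired before it and, for an address error, the monitor has the right index.
Then the trap is entered, and the cost is infinite.

Otherwise every block has $\ell$ steps, and it ends in $\goal$ with probability $\rho$, independently of everything else.
The expected number of blocks is $1/\rho$, so the cost of $2$ per step contributes $\theta$.
Block $j+2$ is reached with probability $(1-\rho)^{j+1}$.
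Given the rows, $X_j$ and $X'_j$ are independent, and each has mean $(\num{v_j}-\num{u_{j+1}})/2$.
This gives the formula.
\end{proof}

The price of one bad junction is tiny, but the play is long enough for regular errors to add up.
Call a legal strategy \emph{faulty} if every interval of $N=2^{w+1}$ consecutive junctions contains a bad one with probability at least $1/2$.

\begin{lemma}\label{lem:gap}
Every legal strategy has cost between $\theta$ and $(2\ell+1)2^{hw}$.
Its cost is $\theta$ if all junctions are always good, and at least $\theta+2^{(h-3)w-7}\geq\theta+2$ if it is faulty.
\end{lemma}
\begin{proof}
The first two claims are immediate from Lemma~\ref{lem:cost}.
For the third, a bad junction $j$ has $(\num{v_j}-\num{u_{j+1}})^2\geq2^{-2w}$.
Let $J=1/(4\rho)$.
For $j\leq J$ we have $(1-\rho)^{j+1}\geq1/2$.
The first $J$ junctions split into $J/N=2^{(h-1)w-3}$ intervals of length $N$.
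So the cost exceeds $\theta$ by at least
\[
\tfrac14\cdot\tfrac12\cdot\tfrac12\cdot2^{(h-1)w-3}\cdot2^{-2w}=2^{(h-3)w-7}.\qedhere
\]
\end{proof}

\subsection{Lower bounds on memory and computation}
For the memory bound we force Eve to remember the last $w$ coins.

\begin{lemma}\label{lem:memory}
For every $k\geq3$ there is a POMDP of size polynomial in $k$, with finite optimal cost, in which every $1$-optimal strategy has more than $2^{2^k-1}$ memory states.
\end{lemma}
\begin{proof}
Let $\aut$ check that each $v_j$ is $c_j$ followed by $u_j$ without its last bit, and consider $G(\aut,k,4)$.
Eve can keep all junctions good, so $\Opt=\theta$.
Let $\sigma$ have finite cost and memory $Q$ with $|Q|\leq2^{w-1}$.
If junctions $j,\ldots,j+w-1$ are good, then $u_{j+w}$ equals the uniformly distributed word $\bar c=c_{j+w-1}\cdots c_j$.
In the unstopped process, let $\bar q$ be the memory state at the start of block $j+w$.
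Given $\bar q$, the track $u_{j+w}$ is independent of $\bar c$.
Hence
\[
\Prb(u_{j+w}=\bar c)=\sum_{q\in Q}\sum_{y\in\set{0,1}^w}\Prb(\bar c=y,\ \bar q=q)\,\Prb(u_{j+w}=y\mid\bar q=q)\leq|Q|\cdot2^{-w}\leq\tfrac12.
\]
So $\sigma$ is faulty, and $\Cost(\sigma)\geq\Opt+2$ by Lemma~\ref{lem:gap}.
\end{proof}

For the computational bound Eve has to convince a verifier over and over again.

\begin{lemma}\label{lem:verifier}
Let $L\in\mathrm{2EXPTIME}$.
From a word $x$ we can compute in polynomial time an automaton $\aut$ and a number $k\geq3$ in unary such that, for width $w=2^k$, legal strategies exist and:
\begin{enumerate}
\item if $x\in L$, then some legal strategy keeps all junctions good;
\item if $x\notin L$, then every legal strategy is faulty.
\end{enumerate}
If $L\in\mathrm{EXPSPACE}$, we can also ensure that the strategy in the first item ignores the coins, and that some legal strategy ignores them in either case.
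\end{lemma}
\begin{proof}
For a suitable polynomial $q$, padding each word $x$ to length $2^{2^{q(|x|)}}$ turns $L$ into a language in P.
Take its verifier from Theorem~\ref{thm:known}.
We simulate it on the unpadded word, storing the position of its input head in binary.
This gives a one-tape machine $\mathcal{M}$ that uses exponential space and doubly exponential time.
In Eve's states it receives a bit from the prover, and in Adam's states it tosses a public coin.
If $x\in L$, some prover makes all runs accept.
If $x\notin L$, every prover is accepted with probability at most $1/2$.

We use the coding of Section~\ref{sec:row}.
Let $u^*$ be the track with the initial configuration on $x$ and all counter bits equal to $1$.
Choose $k$ polynomial in $|x|$ so that all configurations fit and the counter of $u^*$ exceeds the running time.
The automaton $\aut$ checks that every row $(u,v)$ is either a step from a non-halting configuration or a \emph{restart}, meaning that $u$ codes an accepting configuration and $v=u^*$.
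It has size polynomial in $|x|$.
Writing the same restart in every round is legal.
If $x\in L$, Eve starts from $u^*$, follows the honest prover, and restarts after each acceptance.
All junctions are then good.

Let $x\notin L$, fix a legal strategy, and let $E$ be the event that junctions $j,\ldots,j+N-1$ are good.
Counters are less than $2^w$ and decrease in each step.
So on $E$ the first restart from round $j$ on occurs in a round $t<j+2^w$, and another restart occurs by round $t+2^w$.
The rows between these two restarts form an accepting run of $\mathcal{M}$ on $x$.
Given the history up to round $t$, the later coins are independent and fair.
Eve's choices after round $t$, continued arbitrarily after a bad junction, therefore define a randomized prover.
By soundness, $\Prb(E)\leq1/2$.

For $L\in\mathrm{EXPSPACE}$, let $\mathcal{M}$ be a deterministic exponential-space machine that decides $L$.
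\end{proof}

\begin{theorem}\label{thm:cost}
For total-cost objectives with positive costs the following statements hold.
\begin{enumerate}
\item The gap problem is 2EXPTIME-complete, and EXPSPACE-complete for blind POMDPs.
\item The lower bounds hold for $\varepsilon=1$, costs in $\set{1,2,3}$, and finite optimal cost.
For every fixed $\gamma\in(0,1)$, the hard instances can be chosen so that any number within $\Opt^{1-\gamma}$ of $\Opt$ decides them.
\item Doubly exponential memory suffices for $\varepsilon$-optimal strategies, and it is necessary in general, also for randomized strategies.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds are Lemma~\ref{lem:upper}, and the lower bound on memory is Lemma~\ref{lem:memory}.
Fix an integer $h\geq4/\gamma$, and map $x$ to $G(\aut,k,h)$ and $\theta$, with $\aut$ and $k$ from Lemma~\ref{lem:verifier}.
Let $D=2^{(h-3)w-7}$.
By Lemma~\ref{lem:gap}, $\Opt=\theta$ if $x\in L$, and $\theta+D\leq\Opt<\infty$ otherwise.
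In both cases
\[
\Opt^{1-\gamma}\leq(2\ell+1)\,2^{(h-4)w}<D/2,
\]
provided that $k$ is large enough, which we may assume.
So it suffices to compare an approximation with $\theta+D/2$.

For blind POMDPs take $L\in\mathrm{EXPSPACE}$ and replace every observation by $\bot$.
This only removes strategies, and it keeps those that ignore the coins.
Hence the same bounds on $\Opt$ hold.
\end{proof}

\begin{remark}
Theorem~\ref{thm:fin} concerns exact comparison with a threshold, and in Theorem~\ref{thm:cost} the gap is small relative to $\Opt$.
Our reductions do not give these lower bounds for approximating a finite-horizon probability within a constant, or the optimal cost within a constant factor.
\end{remark}

\end{document}
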